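\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}[theorem]{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\md}{\mathbf{d}}
\newcommand{\sol}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\nn}{\mathrm{nn}}

\title{Choosing warm starts is as easy as paging, in every metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
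\maketitle

\begin{abstract}
A \emph{warm start} algorithm solves an instance in time bounded by the distance from a predicted solution to the true one. We study how to choose such predictions online. Each day we commit to $k$ predictions and pay the distance from that day's solution to the closest of them. The benchmark, due to Srinivas and Blum, is the best offline set of $h\le k$ \emph{trajectories}, which are predictions that pay to move. Earlier guarantees for this problem come from simulating a $k$-server algorithm.

We determine the optimal competitive ratio, up to constant factors, for all $h\le k$. With $\kappa=k/(k-h+1)$, it is $\Theta(\kappa)$ for deterministic algorithms and $\Theta(1+\log\kappa)$ for randomized algorithms. These are the ratios of paging, and our upper bounds hold in every metric space. In particular, an explicit deterministic algorithm with $2h$ predictions is $O(1)$-competitive against $h$ trajectories, and a randomized algorithm with $k$ predictions is $O(\log k)$-competitive against $k$ trajectories. Both statements are known to be false for the $k$-server problem, so the two problems are separated.

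The main tool is a geometric inequality for moving points. The total size of their encounters, summed over all distance scales, is at most a constant times the distance they travel.
\end{abstract}

\section{Introduction}

\emph{Warm start} algorithms take a problem instance together with a guess of its solution, and finish quickly when the guess is good. Bipartite matching \cite{DILMV21} and maximum flow \cite{DMVW23} have algorithms of this kind, with running time bounded by a metric distance between the guess and the solution. A user who solves one instance per day can run $k$ copies of such an algorithm on $k$ processors, each from its own prediction. The day ends when the first copy finishes, so the waiting time is governed by the distance to the \emph{closest} prediction.

Srinivas and Blum \cite{SB24} proposed a benchmark for this user that is much stronger than a fixed prediction. An offline strategy keeps $h$ \emph{trajectories}. It pays the distance from each solution to a trajectory of its choice, and it pays for moving the trajectories. This models solutions that fall into $h$ drifting clusters. To compete with it using a bounded number of predictions, they place the predictions on the servers of a $k$-server algorithm. With today's best server algorithms, the resulting ratio is $O(h)$ deterministically \cite{KP95,CKZ26} and $O(\log^2 h)$ with randomization \cite{OAI26}.

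This approach cannot be pushed much further. Randomized $k$-server has ratio $\Omega(\log^2 k)$ \cite{BCR23}, and no number of extra servers brings the ratio against $h$ servers down to a constant \cite{BBCJ20}. However, a server must travel to its new position, while a prediction can be replaced at no cost. Srinivas and Blum ask whether their search problem can be separated from $k$-server. We take up the question at the point where their reduction enters:
\begin{quote}
\centering\itshape How well can $k$ predictions track $h$ moving trajectories, and is this easier than moving $k$ servers?
\end{quote}

We answer this for all $h\le k$. Throughout, let
\[\kappa=\frac{k}{k-h+1}.\]
On a uniform metric the problem is essentially paging, whose ratios are $\Theta(\kappa)$ and $\Theta(1+\log\kappa)$ \cite{ST85,FKLMSY91,You91}. We show that no metric space is harder.

\paragraph{Competing deterministically.} Our first result extends the Sleator--Tarjan bound to arbitrary metrics.

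\begin{itheorem}[Deterministic predictions, formally Theorem \ref{thm:det}]
In every metric space, an explicit deterministic algorithm with $k$ predictions is $O(\kappa)$-competitive against $h$ trajectories, for all $h\le k$ at once.
\end{itheorem}

So $(1+\varepsilon)h$ predictions give ratio $O(1/\varepsilon)$ for $0<\varepsilon\le 1$. With $2h$ processors and no restarts, the user waits only a constant factor longer than the benchmark. The constant does not depend on $h$, the dimension, the diameter, or the number of days.

\paragraph{Competing with randomness.} Without spare predictions, randomization gives an exponential improvement.

\begin{itheorem}[Randomized predictions, formally Theorem \ref{thm:rand}]
In every metric space and for all $h\le k$, there is a randomized algorithm with $k$ predictions that is $O(1+\log\kappa)$-competitive against $h$ trajectories.
\end{itheorem}

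For $h=k$ this is $O(\log k)$, the bound that the randomized $k$-server conjecture asserted for servers before it was refuted. Both theorems are tight (Theorem \ref{thm:lower}), and neither has an additive term. They also give a constant ratio for online learning of $k$-median against moving centers (Corollary \ref{cor:median}).

Our costs count only the time spent in the warm start algorithm. The deterministic algorithm selects its predictions on day $t$ in time polynomial in $t$. The randomized algorithm comes from a minimax argument, and we make no claim about its efficiency.

\paragraph{Encounters.} One can run a paging argument at each distance scale, but an offline server that drifts in small steps is then charged at every scale. This loses the logarithm of the aspect ratio. We avoid the loss with the following observation. A lone drifting server is easy to follow, since it sits at the most recent solution in its neighborhood. To lose track of a server at scale $b$, we must be misled by a \emph{second} server at distance proportional to $b$. We call this an \emph{encounter}.

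Encounters can still occur at many scales along one stretch of a path. For example, a server that walks past a row of $n$ parked servers creates encounters at $\log n$ scales. Our main technical result (Theorem \ref{thm:enc}) says that their total size is nevertheless linear in the total movement, provided the servers eventually leave and we do not count the same place and scale twice before they do. Both upper bounds follow from this inequality.

\subsection{Related Work}

\paragraph{Warm starts.} Khodak et al.\ \cite{KBTV22} compete online with the best fixed prediction. The trajectory benchmark and its relation to $k$-server are from \cite{SB24}. That paper measures the total work of all threads, a problem it calls \emph{online ball search}. It proves ratio $O(h^2)$ through $k$-server, and ratio $O(h^4\ln^2h)$ by a method that does not know $h$ and also accounts for its own overhead. We measure the time until the first of $k$ equal threads finishes. Section \ref{sec:cons} relates the two measures.

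\paragraph{Server problems.} The $k$-server problem was introduced in \cite{MMS90}. Its deterministic ratio is $k$ \cite{CKZ26}, and its randomized ratio is $\Theta(\log^2k)$ by \cite{BCR23} and the recent preprint \cite{OAI26}. With $k=(1+\varepsilon)h$ servers against $h$, constant ratios are known for weighted stars \cite{You94} and trees of bounded depth \cite{BEJK17}. In general metrics the ratio is $\Omega(\log\log h)$ for every $k$, even with randomization \cite{BBCJ20}.

\paragraph{Online clustering.} When centers are chosen before the clients arrive and move for free, earlier work compares with \emph{static} centers \cite{FPS21,HGKP26}. Moving benchmarks appear in \cite{BRS21,CHM26}. There the online algorithm also pays to move, and the upper bounds for general metrics reduce to $k$-server. To our knowledge, no constant ratio against $h$ moving centers was known for general metrics with $O(h)$ online centers.

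\paragraph{Techniques.} The clock in Section \ref{sec:det} follows Young's GreedyDual \cite{You94}. In Section \ref{sec:rand}, we use the posterior of a hidden offline optimum and then apply minimax and compactness. The same framework is used in \cite{OAI26}, though we need none of its estimates. Our rounding step is a variant of filtering and $k$-median rounding \cite{LV92,CGTS02}. The encounter inequality is similar in spirit to the multiscale bounds for curves of Jones \cite{Jon90} and Schul \cite{Sch07}, but it concerns the simultaneous positions of many curves, and its proof is different.

\section{Preliminaries}

The solution space $(\sol,\md)$ is an arbitrary metric space with a starting point $S_0$. We write $B(x,\rho)$ for the closed ball of radius $\rho$ around $x$. A \emph{power of two} may have a negative exponent. All constants in $O(\cdot)$ are absolute, and we fix $\eta=10^{-4}$.

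\begin{definition}[Online prediction]
On each day $t=1,\dots,T$, the algorithm chooses a nonempty set $\bP_t$ of at most $k$ points. It then learns the solution $S_t$ and pays $\md(S_t,\bP_t)=\min_{P\in\bP_t}\md(S_t,P)$. For a randomized algorithm, the sequence is fixed in advance.
\end{definition}

\begin{definition}[Trajectories \cite{SB24}]
An offline strategy has $h$ trajectories, which start at $S_0$. On day $t$ it picks one of them and moves it to a point $P_t$. It pays the distance moved plus $\md(P_t,S_t)$. The least total cost is $\OPT_h$.
\end{definition}

The model of \cite{SB24} also charges a fixed amount per day for verifying a solution. Adding this to both sides preserves our upper bounds.

As in \cite{SB24}, we replace each trajectory of an optimal strategy by a \emph{server} that moves directly to $S_t$ on the days assigned to that trajectory, and otherwise stays put. By the triangle inequality, the total distance $W$ traveled by the servers satisfies
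\begin{equation}\label{eq:W}
W\le 2\,\OPT_h.
\end{equation}
Let $X_t$ be the multiset of server positions after day $t$. Let $\prev(t)$ be the last earlier day on which the server of day $t$ was used, or $0$ if there is none. Put $\step(t)=\md(S_{\prev(t)},S_t)$. Let $m_s$ be the length of the next move of the server of day $s$, or $0$ if it is not used again. For $s=0$ we use server $1$. Then $\sum_t\step(t)=W$ and $\sum_s m_s\le W$.

A \emph{motion} is a finite set of servers that follow continuous piecewise linear curves in a normed space. Its \emph{length} is the sum of the lengths of the curves. We view the offline solution as a motion of length $W$. To do so, embed $S_0,\dots,S_T$ isometrically in $\ell_\infty$, and let the move of day $t$ follow a segment during the time interval $[t-1,t]$.

\section{Bounding encounters between offline servers}\label{sec:enc}

This section is purely geometric. All families in it are finite.

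\begin{definition}[Encounter]
An \emph{encounter} consists of a point $x$, a power of two $b$ called its \emph{scale}, and a time interval $[s,t]$, where $t=\infty$ is allowed, such that:
\begin{itemize}
\item[(E1)] At time $s$, one server is within $\eta b$ of $x$, and another is at a distance in $(2\eta b,4\eta b]$ from $x$.
\item[(E2)] If $t<\infty$, every server that is within $b/100$ of $x$ at time $s$ travels at least $b/100$ during $[s,t]$.
\end{itemize}
A family of encounters is \emph{separated} if any two with the same scale $b$ and intersecting intervals have their points more than $b/16$ apart.
\end{definition}

\begin{theorem}[Encounter inequality]\label{thm:enc}
In a motion of length $W$ whose servers start at a common point, the scales of any separated family of encounters sum to $O(W)$.
\end{theorem}

We first treat a server whose nearest neighbor recedes, then any server and its nearest neighbor, and finally arbitrary pairs. Write $\nn_v(\tau)$ for the distance at time $\tau$ from server $v$ to the closest other server.

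\subsection{Escapes}

An \emph{escape} of scale $\rho>0$, with \emph{owner} $v$, is a time interval on which $\nn_v$ starts at $\rho$, ends at $5\rho$, and stays in $[\rho,5\rho]$.

It is tempting to charge an escape to the neighbor that moves away. But one server can be the nearest neighbor of many owners, at many scales. The proof below redirects these charges so that each server carries at most one of them at a time.

\begin{lemma}[Escapes are paid for by movement]\label{lem:esc}
Consider a family of escapes in a motion of length $W$. Suppose that
\begin{itemize}
\item[(a)] any two scales are equal or differ by a factor of at least $100$, and
\item[(b)] whenever two escapes of the same scale $\rho$ are in progress, their owners are more than $12\rho$ apart.
\end{itemize}
Then the scales sum to at most $3W$.
\end{lemma}

\begin{proof}
When an escape $e$ begins, we create a \emph{tether}, also called $e$, from its owner to another server, its \emph{anchor}. Let $\ell(e)$ be the current distance between the two. A tether is \emph{free} if its owner is not the anchor of any tether. Its \emph{weight} is $\ell(e)+3\rho_e$ if it is free, and $\ell(e)$ otherwise.

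We remove a tether as soon as its weight is at least $5\rho_e$. Since $\ell(e)$ is at least the owner's nearest neighbor distance, this happens by the end of the escape. By (a) and (b), a server therefore owns at most one tether at a time. We maintain two invariants:
\begin{itemize}
\item[(I1)] No server is the anchor of two tethers.
\item[(I2)] If the owner of $e$ is the anchor of $f$, then $\rho_f>\rho_e$.
\end{itemize}
Let $\Phi$ be the total weight. It is zero at the beginning and at the end.

\emph{Movement.} Each server is an endpoint of at most two tethers. So movement increases $\Phi$ by at most $2W$ in total.

\emph{Removal.} Removing $e$ subtracts at least $5\rho_e$. It frees at most one tether, whose scale is at most $\rho_e/100$ by (I2). So $\Phi$ drops by at least $4.97\rho_e$.

\emph{Creation.} We handle creations one at a time, performing all due removals in between. Thus every existing tether $f$ has $\ell(f)<5\rho_f$, and $\ell(f)<2\rho_f$ if it is free. We anchor the new tether $e$ at a nearest neighbor $j$ of its owner $v$. This increases $\Phi$ by at most $4\rho_e$.

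Invariant (I2) still holds. If $v$ anchors $g$, then $\rho_e=\nn_v\le\ell(g)<5\rho_g$, so $\rho_g\ge\rho_e$ by (a). If $j$ owns $g$, then $\rho_g\le\nn_j\le\rho_e$. In both cases (b) excludes equality.

Invariant (I1) can fail only at $j$. Suppose it does. From each of the two tethers anchored at $j$, form a chain by repeatedly passing to the tether anchored at the current owner. Scales increase along each chain, and each chain ends in a free tether. The chains are disjoint, since otherwise, tracing back from a common tether, $j$ would own a tether in one of them, contrary to (I2). Summing lengths along a chain, the owner of any tether $f$ in it is within distance
\begin{equation}\label{eq:chain}
\ell(f)+\tfrac{5}{99}\rho_f\le 6\rho_f
\end{equation}
of $j$. By (b), all scales in the two chains are therefore distinct.

Sort these tethers as $e_1,\dots,e_n$, with scales $\rho_1<\dots<\rho_n$. Anchor $e_1$ at $j$, and each later $e_i$ at the owner of $e_{i-1}$. Both invariants now hold. We claim that this merge does not increase $\Phi$.

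Let $e_m$ be the smaller of the two final tethers of the old chains. The anchors of $e_1$ and of $e_{m+2},\dots,e_n$ do not change. For $2\le i\le m$, the old and new anchors of $e_i$ are both within $6\rho_{i-1}$ of $j$ by \eqref{eq:chain}. These tethers therefore lengthen by at most $\frac{12}{99}\rho_m$ in total. The old anchor of $e_{m+1}$ is $j$ or the owner of a tether smaller than $e_m$, so it is within $0.06\rho_m$ of $j$. Its new anchor is within $(2+\frac5{99})\rho_m$ of $j$, because $e_m$ was free. Altogether the lengths increase by less than $3\rho_m$. The only change of status is that $e_m$ is no longer free, which subtracts $3\rho_m$. This proves the claim.

Each tether is created once and removed once. Hence $0\le 2W+\sum_e(4-4.97)\rho_e$, and the lemma follows.
\end{proof}

\subsection{Nearest neighbors}

\begin{lemma}[Encounters with a nearest neighbor]\label{lem:nn}
In a motion of length $W$, consider a family of triples $(v,\sigma,[s,t])$. In each, $\sigma$ is a power of two, $\sigma\le\nn_v(s)<2\sigma$, and $v$ travels at least $\sigma$ during $[s,t]$. Call the position of $v$ at time $s$ the \emph{site} of the triple. Suppose that any two triples with the same $\sigma$ and intersecting intervals have sites more than $30\sigma$ apart. Then $\sum\sigma=O(W)$.
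\end{lemma}

\begin{proof}
Split the family according to $\log_2\sigma$ modulo $7$, and consider one class. Its distinct scales differ by a factor of at least $128$. End each interval at the first time when $v$ has traveled $\sigma$, or $\nn_v$ reaches $10\sigma$, or $\nn_v$ reaches $\sigma/5$. On the shortened intervals, two simultaneous triples of scale $\sigma$ have their servers more than $28\sigma$ apart.

Triples of the first kind that share a server have disjoint intervals. For equal scales this follows from the previous sentence. For different scales it holds because the ranges $[\sigma/5,10\sigma]$ are disjoint. So their scales sum to at most $W$.

A triple of the second kind contains an escape of scale $2\sigma$, starting at the last time when $\nn_v=2\sigma$. Similarly, a triple of the third kind contains an escape of scale $\sigma/5$ in the time-reversed motion. Lemma \ref{lem:esc} applies to each of these two families.
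\end{proof}

\subsection{Arbitrary pairs}

The two servers of an encounter may lie in large crowds. We thin the crowds by sampling until one server is isolated at nearly the scale of the encounter. The sample is much shorter than the original motion, which more than pays for the loss in scale.

\begin{proof}[Proof of Theorem \ref{thm:enc}]
\emph{Infinite intervals.} Extend the motion by returning all servers to the starting point. This at most doubles its length. Consider an encounter with $t=\infty$. If $x$ is more than $b/50$ from the start, then (E2) holds with $t$ equal to the new final time. By separation, there is at most one other encounter with $t=\infty$ per scale. Since (E1) implies $\eta b<W$, the scales of these sum to at most $2W/\eta$. So we may assume that all intervals are finite.

\emph{Assigning a class.} Fix an encounter, and consider positions at its time $s$. The two servers in (E1) are at points $a,a'$ whose distance $\delta$ lies in $(\eta b,5\eta b]$. Name them so that $B(a,\delta/3)$ contains no more servers than $B(a',\delta/3)$. Let $N(r)$ be the number of servers in $B(a,r)$, and put
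\[r_j=\tfrac{\delta}{3}\bigl(1-2^{-j/4}\bigr),\qquad j=0,1,2,\dots\]
Let $j$ be the first index with $N(r_{j+1})<2N(r_j)$. Then $N(r_j)\ge2^j$. The \emph{class} of the encounter is the integer $m\ge j$ with $2^m\le N(r_j)<2^{m+1}$. Note that $r_{j+1}-r_j\ge 2^{-m/4}\delta/20$.

\emph{Sampling.} Fix $m$, and keep each server independently with probability $p=2^{-m-1}$. The kept servers form a motion whose length $W'$ has expectation $pW$. An encounter of class $m$ \emph{succeeds} if
\begin{itemize}
\item exactly one server $v$ in $B(a,r_{j+1})$ is kept, and it lies in $B(a,r_j)$, and
\item some server in $B(a',\delta/3)$ is kept.
\end{itemize}
Since $N(r_{j+1})<2/p$, the first event has probability at least $N(r_j)\,p\,(1-p)^{2/p}\ge1/32$. The second is independent of the first, and has probability at least $1-e^{-1/2}>1/3$. So the encounter succeeds with probability at least $1/96$.

On success, $v$ is within $6\eta b$ of $x$, and its nearest neighbor distance in the sample satisfies
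\[2^{-m/4}\eta b/20\le\nn_v(s)\le 5\delta/3<9\eta b.\]
Let $\sigma$ be the power of two with $\sigma\le\nn_v(s)<2\sigma$. Then $b/\sigma=2^i$ for an integer $i\ge0$ with $2^i=O(2^{m/4})$.

For each fixed $i$, the resulting triples $(v,\sigma,[s,t])$ satisfy the hypotheses of Lemma \ref{lem:nn} in the sample. Indeed, $v$ travels at least $b/100>\sigma$ by (E2). Two triples with the same $\sigma$ have the same $b$, so if their intervals intersect, their sites are more than $b/16-12\eta b>30\sigma$ apart.

The successful encounters thus have total scale $\sum_i2^i\cdot O(W')=O(2^{m/4}W')$. Taking expectations, the encounters of class $m$ have total scale $O(2^{-3m/4}W)$. Summing over $m\ge0$ finishes the proof.
\end{proof}

We restate the inequality in terms of days. Say that day $t$ is \emph{witnessed at scale $b$} by day $s$ if
\[\step(t)\le\eta b,\qquad \prev(t)<s<t,\qquad 2\eta b<\md(S_s,S_t)\le4\eta b.\]
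In this case (E1) holds at time $s$ with $x=S_t$, because the server of day $t$ is then waiting at $S_{\prev(t)}$.

\begin{corollary}[Witnessed days]\label{cor:days}
Let $D$ be a set of days. Suppose each $t\in D$ is witnessed at a scale $b_t$ that is a power of two, and has an \emph{end} $e(t)\in\{t,\dots,T\}\cup\{\infty\}$, such that:
\begin{itemize}
\item[(i)] if $e(t)<\infty$, then $B(S_t,b_t/8)$ contains no server of $X_{e(t)}$;
\item[(ii)] if $t<t'$ are in $D$, $b_t=b_{t'}$, and $\md(S_t,S_{t'})\le b_t/16$, then $e(t)<t'$.
\end{itemize}
Then $\sum_{t\in D}b_t=O(W)$.
\end{corollary}

\begin{proof}
Let $s(t)$ be the witness of $t$. By (i), $(S_t,b_t,[s(t),e(t)])$ is an encounter. Take $t<t'$ as in (ii). The server of day $t'$ lies in $B(S_t,b_t/8)$ from time $\prev(t')$ through time $t'-1$. So (i) and (ii) give $e(t)<\prev(t')<s(t')$, and the two intervals are disjoint. The family is separated, and Theorem \ref{thm:enc} applies.
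\end{proof}

\section{Competing with trajectories deterministically}\label{sec:det}

The algorithm keeps a clock $\Lambda$ and a collection of balls, each marking a place that should have a prediction nearby. The clock advances only when there are too many such places. There are two kinds of balls.
\begin{itemize}
\item Every solution gets a \emph{growing ball}. Its radius is the clock time elapsed since it was created. It is deleted as soon as it contains the solution of a later day that has already been seen.
\item An unexpectedly expensive solution also gets a \emph{fixed ball}, which has a fixed radius and lifetime.
\end{itemize}

The \emph{packing} is computed by scanning the balls in order of increasing radius. We keep a ball if, for every ball already kept, the distance between the two centers exceeds the sum of the two radii. Ties are broken in favor of fixed balls, and then of later days. The kept balls are disjoint, and
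\begin{equation}\label{eq:cover}
\text{the center of every ball of radius $\rho$ is within $2\rho$ of a kept center.}
\end{equation}

\begin{algorithm}[ht]
\caption{Grow and pack}\label{alg}
\begin{algorithmic}[1]
\STATE Set $\Lambda=\Lambda_0=0$, and create a growing ball at $S_0$
\FOR{day $t$}
\STATE Advance $\Lambda$ until the packing has at most $k$ balls, and set $\Lambda_t=\Lambda$
\STATE Predict the centers $\bP_t$ of the packing, learn $S_t$, and pay $c_t=\md(S_t,\bP_t)$
\STATE Let $a_t=\min_{0\le s<t}\bigl(\md(S_s,S_t)+\Lambda_t-\Lambda_s\bigr)$
\IF{$c_t>2a_t/\eta$ (day $t$ is a \emph{surprise})}
\STATE Let $b_t$ be the power of two with $b_t\le c_t<2b_t$
\STATE Create the fixed ball $B(S_t,b_t/8)$, to be deleted when $\Lambda$ reaches $\Lambda_t+b_t/8$
\ENDIF
\STATE Create a growing ball at $S_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Line 3 is well defined. As the clock runs, the packing changes only when two radii become equal, two balls come into conflict, or a ball is deleted. There are polynomially many such moments, and our tie-breaking makes the packing right-continuous in $\Lambda$. Eventually only the newest growing ball remains.

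Call a surprise $t$ \emph{short} if $\step(t)\le\eta b_t$. The other surprises have $\sum b_t\le W/\eta$.

\begin{lemma}[Short surprises are witnessed]\label{lem:wit}
Every short surprise $t$ is witnessed at scale $b_t$ by a day $s(t)$ with $\Lambda_{s(t)}\ge\Lambda_t-\eta b_t$.
\end{lemma}

\begin{proof}
Write $b=b_t$. Since $a_t<\eta b$, there is a last day $s_0<t$ with $\md(S_{s_0},S_t)\le\eta b$ and $\Lambda_t-\Lambda_{s_0}\le\eta b$. We have $\prev(t)\le s_0$, since otherwise $\prev(t)$ would be a later such day.

If the growing ball of day $s_i$ was deleted before $\bP_t$ was chosen, let $s_{i+1}<t$ be a later day that caused the deletion. Then $\md(S_{s_i},S_{s_{i+1}})\le\Lambda_t-\Lambda_{s_i}\le\eta b$. The sequence ends at a day $s_n$ whose ball is still present and has radius at most $\eta b$. By \eqref{eq:cover}, $\md(S_{s_n},S_t)\ge c_t-2\eta b>2\eta b$.

Let $s(t)$ be the first $s_i$ with $\md(S_{s_i},S_t)>2\eta b$. This distance is at most $3\eta b$, and $s(t)>s_0$.
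\end{proof}

\begin{lemma}[Surprises do not repeat]\label{lem:rep}
If $t<t'$ are surprises with $b_t=b_{t'}=b$ and $\md(S_t,S_{t'})\le b/16$, then $\Lambda_{t'}\ge\Lambda_t+b/8$.
\end{lemma}

\begin{proof}
Otherwise the fixed ball of day $t$ is present when $\bP_{t'}$ is chosen. Then \eqref{eq:cover} gives $c_{t'}\le b/16+b/4<b$, a contradiction.
\end{proof}

We use the encounter inequality twice. The first use bounds the clock, and the second bounds the cost in terms of the clock.

\begin{lemma}[Clock in terms of offline movement]\label{lem:clock}
$(k-h+1)\Lambda_T=O(W)$.
\end{lemma}

\begin{proof}
While the clock advances on day $t$, call a ball \emph{empty} if it contains no server of $X_{t-1}$. At these moments there are at least $k+1$ disjoint balls, so at least $k-h+1$ balls are empty. It therefore suffices to show that the clock time for which a ball is present and empty, summed over all balls, is $O(W)$.

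The growing ball of day $s$ is not empty until the server of day $s$ is used again. After that, it is deleted once its radius is at least $m_s$. So growing balls contribute at most $\sum_sm_s\le W$.

The fixed ball of day $t$ contributes at most $b_t/8$. It contributes nothing unless there is a day $e(t)\ge t$ at whose end it is present and contains no server of $X_{e(t)}$. Let $D$ be the set of short surprises that have such a day. They are witnessed by Lemma \ref{lem:wit}, and they satisfy (i) of Corollary \ref{cor:days}. They satisfy (ii) by Lemma \ref{lem:rep}, since $\Lambda_{e(t)}<\Lambda_t+b_t/8$. Hence $\sum_{t\in D}b_t=O(W)$. Surprises that are not short contribute $O(W)$ as well.
\end{proof}

\begin{lemma}[Cost in terms of the clock]\label{lem:cost}
$\sum_tc_t=O(W+h\Lambda_T)$.
\end{lemma}

\begin{proof}
We have $a_t\le\step(t)+\Lambda_t-\Lambda_{\prev(t)}$. The clock terms telescope for each server, so $\sum_ta_t\le W+h\Lambda_T$. This bounds the cost of days that are not surprises. It remains to bound $\sum b_t$ over short surprises.

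Give every server the clock as an extra coordinate, and add the distance in this coordinate to the original distance. On each day, the servers first follow the clock, and then the server of that day moves. This is a motion of length $W+h\Lambda_T$ with a common starting point.

For a short surprise $t$, take the point $(S_t,\Lambda_{s(t)})$ and the scale $b_t$. Take the interval from the end of day $s(t)$ until the clock first reaches $\Lambda_t+b_t/16$, or until $\infty$ if it never does. Condition (E1) holds by Lemma \ref{lem:wit}. Condition (E2) holds because every server travels at least $b_t/16$ in the clock coordinate.

Suppose $t<t'$ have the same scale $b$ and $\md(S_t,S_{t'})\le b/16$. Lemmas \ref{lem:wit} and \ref{lem:rep} give
\[\Lambda_{s(t')}\ge\Lambda_t+b/8-\eta b>\Lambda_t+b/16,\]
so their intervals are disjoint. The family is separated, and Theorem \ref{thm:enc} completes the proof.
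\end{proof}

\begin{theorem}[Competing with $h$ trajectories deterministically]\label{thm:det}
In every metric space, for every sequence of solutions and every $h\le k$, the cost of Algorithm \ref{alg} is $O\bigl(\frac{k}{k-h+1}\bigr)\cdot\OPT_h$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:clock} and \ref{lem:cost}, the cost is $O(W)\cdot\bigl(1+\frac{h}{k-h+1}\bigr)=O(\kappa W)$. Now apply \eqref{eq:W}.
\end{proof}

\section{Competing with trajectories using randomness}\label{sec:rand}

We first suppose that $(S_1,\dots,S_T)$ is drawn from a known, finitely supported distribution. The days may be correlated arbitrarily. For each sequence, fix an offline solution satisfying \eqref{eq:W}. Let $\F_t$ be the information in $S_1,\dots,S_t$, and define the \emph{posterior measure}
\[\mu_t(B)=\E\bigl[\text{number of servers of $X_t$ in $B$}\mid\F_t\bigr].\]
It has total mass $h$, is supported on $\{S_0,\dots,S_t\}$, and gives mass at least $1$ to $S_t$. A set $B$ contains no server of $X_t$ with conditional probability at least $1-\mu_t(B)$.

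\subsection{An upcrossing inequality}

For $0<u<1$, let
\[R_t(u)=\sup\{\rho\ge0:\ \mu_{t-1}(B(S_t,\rho))\le1-u\},\]
with $\sup\emptyset=0$. This radius is finite. On day $t$, the mass of each smaller ball around $S_t$ jumps from at most $1-u$ to at least $1$. The next lemma is an analogue of Doob's upcrossing inequality that covers all locations and scales together.

\begin{lemma}[Upcrossings]\label{lem:up}
For every $0<u<1$, we have $u\cdot\E\sum_tR_t(u)=O(\E W)$.
\end{lemma}

\begin{proof}
Ignore days with $R_t(u)=0$. For the others, let $b_t$ be the power of two with $b_t\le R_t(u)<2b_t$. Then
\begin{equation}\label{eq:light}
\mu_{t-1}(B(S_t,b_t/2))\le1-u.
\end{equation}
Call day $t$ \emph{quiet} if there is a day $s<t$ with $\md(S_s,S_t)\le2\eta b_t$, such that every day strictly between $s$ and $t$ has its solution more than $4\eta b_t$ from $S_t$. Otherwise call it \emph{busy}. Both $b_t$ and this classification are determined by $\F_t$.

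\emph{Quiet days.} These are paid for by single long moves. For a day $s$, let $\theta$ be the first day $\tau\ge s$ with
\[\Prob\bigl[\text{the server of day $s$ has been used again by day $\tau$}\mid\F_\tau\bigr]\ge u.\]
For a power of two $b$, let $G(s,b)$ be the event that $\theta$ exists and all days in $(s,\theta]$ have solutions more than $2\eta b$ from $S_s$. This event is determined at the stopping time $\theta$. On it, $m_s>2\eta b$ with conditional probability at least $u$. Hence
\[u\cdot\Prob[G(s,b)]\le\Prob[m_s>2\eta b].\]

If $t$ is quiet by virtue of $s$, then \eqref{eq:light} gives $\theta\le t-1$, and so $G(s,b_t)$ occurs. Two quiet days $t<t'$ cannot give the same pair $(s,b)$, because then $s<t<t'$ and $\md(S_t,S_{t'})\le4\eta b$. Therefore
\[u\cdot\E\sum_{t\text{ quiet}}b_t\le\E\sum_s\ \sum_{b:\,2\eta b<m_s}b\le\E W/\eta.\]

\emph{Busy days.} For a busy day $t$, let $e(t)$ be the first day $\tau\ge t$ with
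\[\Prob\bigl[B(S_t,b_t/8)\text{ contains no server of }X_\tau\mid\F_\tau\bigr]\ge u,\]
or $\infty$ if there is none. Call $t$ \emph{confirmed} if $e(t)=\infty$ or the ball really contains no server of $X_{e(t)}$. Conditioning at the stopping time $e(t)$ gives
\[u\cdot\E\sum_{t\text{ busy}}b_t\le\E\sum_{t\text{ busy, confirmed}}b_t.\]
We bound the last sum for every outcome. Days with $\step(t)>\eta b_t$ contribute at most $W/\eta$. Let $D$ be the set of the remaining busy, confirmed days.

For $t\in D$, let $s$ be the last day before $t$ with $\md(S_s,S_t)\le2\eta b_t$. It exists, and $s\ge\prev(t)$. Since $t$ is busy, some day in $(s,t)$ has its solution within $4\eta b_t$ of $S_t$. That day witnesses $t$ at scale $b_t$.

Condition (i) of Corollary \ref{cor:days} holds because the days are confirmed. For (ii), suppose $t<t'$ have the same scale $b$ and $\md(S_t,S_{t'})\le b/16$. Then $B(S_t,b/8)\subseteq B(S_{t'},b/2)$, so \eqref{eq:light} for day $t'$ gives $e(t)\le t'-1$. The corollary yields $\sum_{t\in D}b_t=O(W)$.
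\end{proof}

\subsection{Rounding}

For a measure $\nu$ of total mass at least $1$, the fractional cost of a point $x$ is
\[f_\nu(x)=\int_0^\infty\bigl(1-\nu(B(x,\rho))\bigr)^+\,d\rho.\]
The next lemma is standard $k$-median rounding, adapted to tolerate an extra half unit of mass. That half unit is what lets us treat $h=k$.

\begin{lemma}[Rounding to $k$ predictions]\label{lem:round}
Let $\nu$ be a finitely supported measure with total mass in $[1,k+\frac12]$, and let $q$ be a finitely supported distribution. There is a set $\bP$ of at most $k$ points in the support of $\nu$ with $\E_{x\sim q}\,\md(x,\bP)\le57\,\E_{x\sim q}f_\nu(x)$.
\end{lemma}

\begin{proof}
Write $f=f_\nu$. Scan the support of $q$ in order of increasing $f$. If an already selected point is within $16f(x)$ of $x$, assign $x$ to it. Otherwise select $x$ and assign it to itself. Let $J$ be the selected set, and let $q_j$ be the probability assigned to $j\in J$. The assignment costs at most $16\,\E_qf$, and $\sum_jq_jf(j)\le\E_qf$.

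Suppose $|J|>k$. Let $\delta_j$ be the distance from $j$ to the nearest other point of $J$, so that $\delta_j>16f(j)$. Put $z_j=(1-\nu(B(j,\delta_j/3)))^+$. Then $z_j\delta_j\le3f(j)$, and in particular $z_j\le1/4$. The balls $B(j,\delta_j/3)$ are disjoint, so
\[\sum_jz_j\ge|J|-k-\tfrac12\ge\tfrac12(|J|-k).\]
Properly two-color a minimum spanning tree of $J$. Every $j$ then has a point of the other color at distance $\delta_j$. On one of the color classes, the numbers $4z_j\in[0,1]$ sum to at least $|J|-k$. Delete from this class the $|J|-k$ points with the smallest values of $q_j\delta_j$. This adds at most $\sum_j4z_jq_j\delta_j\le12\,\E_qf$ to the cost.

We now have at most $k$ centers, with cost at most $28\,\E_qf$. Move each to a nearest point in the support of $\nu$. Since $x$ is within $f(x)$ of that support, a distance $r$ from $x$ to a center becomes at most $2r+f(x)$.
\end{proof}

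\subsection{Algorithmic guarantee}

\begin{theorem}[Competing with $h$ trajectories using randomness]\label{thm:rand}
For every metric space and all $h\le k$, there is a randomized algorithm with $k$ predictions whose expected cost on every sequence is $O\bigl(1+\log\frac{k}{k-h+1}\bigr)\cdot\OPT_h$.
\end{theorem}

\begin{proof}
First assume a known distribution. Let $\varepsilon=1-h/(k+\frac12)$, so that $1/\varepsilon\le3\kappa$. On day $t$, apply Lemma \ref{lem:round} to $\nu_t=\mu_{t-1}/(1-\varepsilon)$ and to the conditional law of $S_t$ given $\F_{t-1}$. Predict the resulting set. The expected cost is at most $57\,\E\sum_tf_{\nu_t}(S_t)$.

Let $U$ be the set of powers of two in $(\varepsilon/2,1/2]$. Then $|U|=O(1+\log\kappa)$. For a ball $B$, write $y=1-\mu_{t-1}(B)$. We have
\[(1-\nu_t(B))^+\le y\cdot\mathbf 1[y>\varepsilon]\le\sum_{u\in U}2u\cdot\mathbf 1[y\ge u].\]
Integrating over the balls around $S_t$ gives $f_{\nu_t}(S_t)\le\sum_{u\in U}2uR_t(u)$. By Lemma \ref{lem:up} and \eqref{eq:W}, the expected cost is at most $\alpha\,\E\,\OPT_h$. Here $\alpha=O(1+\log\kappa)$ does not depend on the distribution or on $T$.

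Now we remove the distribution. The predictions above always lie in $\{S_0,\dots,S_{t-1}\}$, so each history allows only finitely many choices. Fix a finite set of sequences. We may give them a common length by repeating final solutions, since this changes no server cost $W$ and does not decrease the algorithm's cost. Consider the finite zero-sum game in which one player picks a deterministic policy, the other picks a sequence, and the payoff is the policy's cost minus $\alpha\,\OPT_h$, with $\OPT_h$ evaluated before padding. We have shown that its value is at most $0$. By the minimax theorem, one randomized policy is $\alpha$-competitive on all these sequences.

Finally, expected cost depends only on the distribution of $\bP_t$ after each history. These distributions form a point in a product of finite-dimensional simplices, which is compact by Tychonoff's theorem. Being $\alpha$-competitive on one sequence is a closed condition, and any finitely many of these conditions can be met together. Hence all of them can.
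\end{proof}

\section{Lower bounds and consequences}\label{sec:cons}

The usual paging lower bounds survive when the online algorithm may rearrange its predictions for free. We include the argument for completeness.

\begin{theorem}[Both ratios are optimal]\label{thm:lower}
For all $h\le k$, there are uniform metrics on which every deterministic algorithm has ratio $\Omega(\kappa)$ and every randomized algorithm has ratio $\Omega(1+\log\kappa)$, even if an additive constant is allowed.
\end{theorem}

\begin{proof}
Let $n=k-h+1$. The benchmark $\OPT_h$ is at most the cost of any strategy that serves the solutions with $h$ servers. After a one-time cost, such a strategy can keep its servers on distinct points.

For deterministic algorithms, take $k+1$ points and always choose a solution that was not predicted. The algorithm pays $1$ per day. The offline servers prepare for each block of $h$ days with at most $\min(h,n)$ moves, since only $n$ points are unoccupied. The ratio is at least $\max(1,h/n)\ge\kappa/2$.

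For randomized algorithms, take $N=k+n$ points and draw the solutions independently and uniformly. Any algorithm pays at least $n/N$ per day in expectation. End a phase when it has seen $h$ distinct points. The expected length of a phase is $\sum_{i=0}^{h-1}\frac{N}{N-i}\ge N\ln\frac{k}{2n}$, and the offline servers pay at most $N-h<2n$ per phase. As $T\to\infty$, the ratio is at least $\frac12\ln(\kappa/2)$. It is also at least $n/N=1/(1+\kappa)$, because the servers need pay at most $1$ per day.
\end{proof}

\paragraph{Separation from $k$-server.} With $k=2h$, predictions have ratio $O(1)$, whereas servers have ratio $\Omega(\log\log h)$ for every $k$ \cite{BBCJ20}. With $h=k$ and randomization, predictions have ratio $O(\log k)$, whereas servers have ratio $\Omega(\log^2k)$ \cite{BCR23}. So no general transformation turns prediction algorithms into server algorithms with a constant loss, even if it may add servers.

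Prediction algorithms are exactly the ball search strategies that run $k$ threads at equal rates, with total work $k$ times the prediction cost. This is the class produced by the reduction in \cite{SB24}, and for this class their separation question has a positive answer. As a by-product, running Algorithm \ref{alg} with $k=2h$ on one processor searches a total radius of $O(h)\cdot\OPT_h$. This matches their $\Omega(h)$ lower bound.

\paragraph{Online learning of $k$-median.} Suppose that on day $t$, after choosing its centers, the learner sees a batch of clients and pays their average distance to the nearest center. The comparator has $h$ centers that start at $S_0$. It pays the same loss, plus the total distance its centers move. We sample clients, in the spirit of the reductions in \cite{BRS21,CHM26}.

\begin{corollary}[Competing with moving centers]\label{cor:median}
Against an oblivious sequence of batches, a randomized learner with $k$ centers is $O(1+\log\kappa)$-competitive with every such comparator. For $k=2h$, a polynomial-time randomized learner is $O(1)$-competitive.
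\end{corollary}

\begin{proof}
Let $S_t$ be a uniformly random client from batch $t$, and run the algorithm of Theorem \ref{thm:rand} or Theorem \ref{thm:det} on these samples. Since $S_t$ is independent of $\bP_t$, the learner's expected loss equals the algorithm's expected cost. Assigning each sample to its nearest comparator center shows that $\E\,\OPT_h$ is at most the comparator's cost.
\end{proof}

\section{Future Directions}

\begin{itemize}
\item Find an efficient algorithm that attains the randomized ratio $O(1+\log\kappa)$. An online version of the proof of Lemma \ref{lem:up} might suffice.
\item Make the bookkeeping of Algorithm \ref{alg} as cheap as the warm starts it launches. This would extend our guarantees to the accounting of \cite{SB24}, which includes scheduling overhead.
\item Determine the right constants. Ours are large. Is the exact deterministic paging ratio $k/(k-h+1)$ achievable against offline servers in every metric space?
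\item Apply the encounter inequality to other online problems in which a scale-by-scale analysis loses the logarithm of the aspect ratio.
\end{itemize}

\end{document}
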